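\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\WWW}{{\mathcal W}}
\newcommand{\ZZZ}{{\mathcal Z}}
\newcommand{\PPPP}{\boldsymbol{\mathcal P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ns}{{\operatorname{ns}}}
\newcommand{\dual}{{\scriptscriptstyle\vee}}
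\newcommand{\eps}{\epsilon}

\title[Symplectic fourfolds with a $(1,2)$-polarized fibration]
{Classification of symplectic varieties of dimension four
with a $(1,2)$-polarized Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markushevich and Tikhomirov proved that the relative Prymian of a generic K3
double cover of a Del Pezzo surface of degree 2 is a symplectic $V$-manifold
with 28 singular points, fibered in $(1,2)$-polarized abelian surfaces.
We show that the polarization alone forces this structure. If an irreducible
symplectic variety of dimension four, with arbitrary singularities, has a
Lagrangian fibration and a line bundle of type $(1,2)$ on the fibers, then the
base is $\PP^2$ and the $\QQ$-factorial terminalizations of the variety are
deformations of that Prymian. Among primitive symplectic varieties there is
exactly one more deformation class, that of a quotient of the square of a K3
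surface by $\ZZ/4\ZZ$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The study of compact symplectic $V$-manifolds of dimension four was begun by
Fujiki \cite{F}, whose examples come from finite quotients of products of two
surfaces. Markushevich and Tikhomirov \cite{MT} found a different source of
examples. Starting from a generic K3 double cover of a Del Pezzo surface of
degree 2, they compactified the Prym surfaces of a net of bielliptic genus-3
curves. Their main theorem says that the resulting fourfolds $\PPPP^0$ and
$\PPPP^2$ are symplectic $V$-manifolds with 28 singular points of type
$\CC^4/\{\pm1\}$, and that the Prym surfaces, which are $(1,2)$-polarized, form
a Lagrangian fibration over $\PP^2$.

The construction has since been carried out for Enriques surfaces
\cite{ASF}, \cite{KS}, for cubic surfaces \cite{Matt}, and for sufficiently
positive linear systems on very general K3 surfaces with an antisymplectic
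involution \cite{BCGPSV}; see \cite{Saw-2} for a survey. Menet determined the
dual of the fibration of \cite{MT} and the Beauville--Bogomolov lattice of the
deformation class now called the Nikulin class \cite{Me-1}, \cite{Me-2}. The
Lagrangian fibrations inside this class were classified by Nanni \cite{Nan}.

Less is known about how far a symplectic variety is determined by the type of
its fibers. One line of work assumes that the fibers are Jacobians of curves
with mild degenerations and recovers a K3 surface containing the curves
\cite{Mar}, \cite{Saw-1}. A result of this kind for Prym surfaces was announced
by Qin and Sawon. Another line assumes that the fourfold is nonsingular.
Debarre, Huybrechts, Macr\`\i\ and Voisin \cite{DHMV} proved that a principal
polarization of the fibers, induced by a class on the fourfold, forces the
$K3^{[2]}$ deformation type, and that no such class induces a polarization of
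type $(1,2)$; see also \cite{FWZ}. Their arguments use Guan's restrictions on
Betti numbers, which fail for singular varieties.

In this article we classify the $(1,2)$-polarized Lagrangian fibered fourfolds
with no assumption on the singularities, the Betti numbers, the base or the
degenerate fibers. No K3 surface and no family of curves is given in advance.
Let $Y$ be a $\QQ$-factorial terminal primitive symplectic fourfold with a
Lagrangian fibration and a line bundle of type $(1,2)$ on the generic fiber.
Theorem \ref{main} states that {\em the base is $\PP^2$ and $Y$ is a
$V$-manifold, deformation equivalent either to $\PPPP^2$ or to an explicit
quotient $(S\times S)/(\ZZ/4\ZZ)$}. Only the first case occurs for irreducible
symplectic varieties (Corollary \ref{isv}). Thus the conclusion of the theorem
of \cite{MT}, including the number and the type of the singular points, holds
for the $\QQ$-factorial terminal models of all irreducible symplectic fourfolds
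with such a fibration. Those of Picard number 2 are birational to relative
Prymians (Proposition \ref{rank-two}). We also show that $\PPPP^0$ and
$\PPPP^2$ are in general not birational, a question left open in \cite{MT}
(Corollary \ref{nonbir}).

The proof studies the direct image of the polarization, a rank-2 bundle on the
base. Integrating $\sigma\bar\sigma$ over the base locus of the fiberwise
pencils bounds its first Chern class. This bound produces a theta divisor of
negative Beauville--Bogomolov square, and the K3 surface appears as the base of
the ruling of that divisor. The use of the Riemann--Roch polynomial follows
\cite{DHMV}, and the recovery of a surface from a characteristic foliation goes
back to \cite{Saw-1}.

It is essential that the polarization comes from an integral class on $Y$. The
theorem is false if only a multiple of it does, even for $V$-manifolds with
simply connected nonsingular locus fibered over $\PP^2$ (Remark \ref{sharp}).

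\section{Definition and examples of $(1,2)$-polarized fibrations}

We work over $\CC$. The nonsingular locus of $Y$ is denoted by $Y_\ns$, and the
Picard number by $\varrho(Y)$.

\begin{definition}
(i) A {\em primitive symplectic variety} is a normal compact K\"ahler space $Y$
with rational singularities such that $H^1(\OOO_Y)=0$ and
$H^0(Y_\ns,\Omega^2)$ is spanned by a symplectic form $\sigma$. It is
{\em irreducible symplectic} if $\sigma$ generates the algebra of reflexive
forms on every finite quasi-\'etale cover of $Y$. Deformation equivalence
always refers to locally trivial families.

(ii) A Lagrangian fibration $f:Y\to B$ of a primitive symplectic fourfold over
a normal surface is {\em $(1,2)$-polarized} if some line bundle on $Y$
restricts to a polarization of type $(1,2)$ on the generic fiber.
\end{definition}

We recall the construction of \cite{MT}. Let $X$ be a generic Del Pezzo surface
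of degree 2 and $S\to X$ the K3 double cover branched in a generic member of
$|-2K_X|$, with involution $\tau$. The inverse images of the members of
$|-K_X|$ form a net of genus-3 curves in a linear system $|H|$. The relative
Prymian $\PPPP^{2k}\to\PP^2$ lies in the moduli space of $H$-semistable sheaves
with Mukai vector $(0,H,2k-2)$. Its fiber over a smooth curve $C$ is
\[
P^{2k}(C)=\{N\in\Pic^{2k}(C)\mid N\otimes\tau^*N\simeq\omega_C^{k}\}.
\]
By \cite{MT}, Lemma 3.2 and Theorem 3.4, this fiber is connected, the principal
polarization restricts to type $(1,2)$ on it, and $\PPPP^{2k}$ is a projective
symplectic $V$-manifold whose singularities are 28 points of type
$\CC^4/\{\pm1\}$. In particular, $\PPPP^{2k}$ is $\QQ$-factorial and terminal.

\begin{lemma}\label{prym}
The varieties $\PPPP^0$ and $\PPPP^2$ are primitive symplectic, and the
fibration of $\PPPP^2$ is $(1,2)$-polarized.
\end{lemma}

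\begin{proof}
Two generic points of $S$ lie on a unique curve of the net. So there are
dominant rational maps
\begin{equation}\label{maps}
S^{[2]}\dashrightarrow\PPPP^0\dashleftarrow\PPPP^2,
\qquad \xi\mapsto\OOO(\xi-\tau\xi),\qquad N\mapsto N\otimes\tau^*N^{-1}.
\end{equation}
The first one, introduced in \cite{MT}, shows that $\PPPP^0$ is primitive. The
second one is a fiberwise isogeny over the locus of smooth curves. Hence it
identifies the rational mixed Hodge structures of the two open parts, and with
them the holomorphic forms on smooth compactifications. So $\PPPP^2$ is
primitive too.

The stable factors of a semistable sheaf with Mukai vector $(0,H,0)$ have Euler
characteristic 0. Therefore the determinant of cohomology descends to a line
bundle on the moduli space. It induces, up to sign, the principal polarization
of $\Pic^2(C)$.
\end{proof}

The next examples are quotients of the kind considered in \cite{F}. Let $S$ be
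any K3 surface with a symplectic involution $\iota$. For $\eps=0,1$, let
$G_\eps$ be the group of order 4 acting on $S\times S$ with generators
\[
(\iota,\iota)\qquad\text{and}\qquad
\gamma_\eps:(x,y)\mapsto(\iota^\eps y,x).
\]
Both quotients are primitive symplectic, with second Betti number
$\operatorname{rk}H^2(S)^\iota=14$.

The quotient by $G_0$ is $S^{(2)}/\iota$ and has two surfaces of
$A_1$-singularities. Its $\QQ$-factorial terminalization $\NNN$, the Nikulin
orbifold, is the blowup of $S^{[2]}/\iota$ along its singular surface. It has
$b_2=16$, 28 singular points of type $\CC^4/\{\pm1\}$, and simply connected
nonsingular locus.

The group $G_1$ is cyclic. Of the 64 fixed points of
$\gamma_1^2=(\iota,\iota)$, exactly 8 are fixed by $\gamma_1$. Hence
$\QQQ=(S\times S)/G_1$ is $\QQ$-factorial and terminal, with 28 points of type
$\CC^4/\{\pm1\}$ and 8 points of type $\frac14(1,1,3,3)$. By \cite{Ni}, the
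deformation classes of $\NNN$ and $\QQQ$ do not depend on $(S,\iota)$.

\begin{lemma}\label{examples}
Let $S\to\PP^1$ be an elliptic K3 surface with a zero section, and let $\iota$
be the translation by a section of order $2$. Then $\NNN$ and $\QQQ$ have
$(1,2)$-polarized Lagrangian fibrations.
\end{lemma}

\begin{proof}
Consider the maps $(S\times S)/G_\eps\to(S/\iota)^{(2)}\to(\PP^1)^{(2)}=\PP^2$.
On a generic fiber, the first one is the isogeny
$(S_s\times S_t)/(\iota,\iota)\to S_s/\iota\times S_t/\iota$ of degree 2. The
zero section is disjoint from its translate, so it contains no fixed point of
$\iota$, and its image in $S/\iota$ is a Cartier divisor. The associated line
bundle on $(S/\iota)^{(2)}$ is principal on the generic fiber, and its pullback
has type $(1,2)$.
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a $\QQ$-factorial terminal primitive symplectic variety of dimension
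$4$ with a $(1,2)$-polarized Lagrangian fibration $f:Y\to B$. Then
$B\simeq\PP^2$, the variety $Y$ is a $V$-manifold, and one of the following
holds:

(i) $Y$ is deformation equivalent to $\PPPP^2$ and to $\NNN$. Its singularities
are $28$ points of type $\CC^4/\{\pm1\}$, $b_2(Y)=16$, and $\pi_1(Y_\ns)=1$.

(ii) $Y$ is deformation equivalent to $\QQQ$. Its singularities are $28$ points
of type $\CC^4/\{\pm1\}$ and $8$ points of type $\frac14(1,1,3,3)$,
$b_2(Y)=14$, and $\pi_1(Y_\ns)=\ZZ/4\ZZ$.

Both cases occur. If $b_2(Y)\geq5$, it suffices to assume that some class in
$H^2(Y,\ZZ)$, not necessarily algebraic, restricts to a polarization of type
$(1,2)$ on the generic fiber.
\end{theorem}

\begin{corollary}\label{isv}
Let $Y_0$ be a projective irreducible symplectic variety of dimension $4$ with
a $(1,2)$-polarized Lagrangian fibration. Then the base is $\PP^2$, and every
$\QQ$-factorial terminalization $Y$ of $Y_0$ is a $V$-manifold with exactly
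$28$ singular points, deformation equivalent to $\PPPP^2$.
\end{corollary}

\begin{proof}
The fibration and the line bundle pull back to $Y$. In case (ii), $Y$ has a
quasi-\'etale cover which is a deformation of $S\times S$. Its Stein
factorization over $Y_0$ is a quasi-\'etale cover of $Y_0$ with two independent
reflexive 2-forms, which is impossible.
\end{proof}

The proof of the theorem ends in Section \ref{smooth}. We will use the
following known facts on a $\QQ$-factorial terminal primitive symplectic
fourfold $Y$.

\smallskip
(A) The singularities of $Y$ are isolated \cite{Nam-1}. The
Beauville--Bogomolov form $q$ has signature $(3,b_2-3)$ and satisfies Fujiki's
relation $x^4=c\,q(x)^2$ with $c>0$. The local Torelli theorem holds, and small
deformations of $Y$ are $\QQ$-factorial and terminal. For a line bundle $N$,
the number $\chi(N)$ is a polynomial in $q(N)$, and $Y$ is projective if
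$q(N)>0$ for some $N$. Two birational projective varieties of this kind are
isomorphic in codimension 1, compatibly with $q$, and are deformation
equivalent. For all this see \cite{BL}.

(B) If $f:Y\to B$ is a Lagrangian fibration, then $B$ is a projective surface
with quotient singularities and $\varrho(B)=1$. All components of all fibers
are Lagrangian surfaces, and the generic fiber is an abelian surface in $Y_\ns$
\cite{Schw}, \cite[Section 2]{OR}. Let $l$ be the pullback of the smallest very
ample class on $B$. The kernel of the restriction of $H^2(Y,\QQ)$ to a generic
fiber is $l^\perp$. On every small deformation of $Y$ on which $l$ stays
algebraic, $l$ again defines a Lagrangian fibration over $B$
\cite[Section 2 and Theorem B]{OR}.

(C) Let $Y$ be projective and let $E$ be a prime divisor with $q(E)<0$. Then
$E$ is contracted to a surface on some birational $\QQ$-factorial terminal
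symplectic model of $Y$. The generic fiber $R$ of the contraction of $E$ is a
smooth rational curve or a union of two such curves meeting transversely in one
point, and its class is proportional to $q(E,\cdot)$ \cite[Theorem 1.2]{LMP}.
Since $E\cdot R=-2$ by adjunction, $x\cdot R=-2q(x,E)/q(E)$.

\begin{lemma}\label{reduction}
Under either hypothesis of Theorem \ref{main}, $Y$ is deformation equivalent to
a projective $\QQ$-factorial terminal variety of Picard number $2$ with a
$(1,2)$-polarized Lagrangian fibration over the same base $B$.
\end{lemma}

\begin{proof}
Let $m\in H^2(Y,\ZZ)$ induce the polarization, so that $q(l,m)>0$. Suppose
first that $m$ is algebraic. By (A) and (B), a very general small deformation
keeping $l$ and $m$ algebraic is projective, has Picard number 2, and is
fibered over $B$. The number $m^2l^2$ does not change. Hence $m$ restricts to a
polarization of square 4, which is necessarily of type $(1,2)$.

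Now let $m$ be arbitrary and $b_2\geq5$. The space $(l^\perp/l)\otimes\RR$ has
dimension at least 3. After a small deformation keeping $l$ algebraic, the
plane spanned in it by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$
contains no nonzero rational vector. Then no nonzero real linear form on $\CC$
is integral on the group $q(\sigma,l^\perp\cap H^2(Y,\ZZ))$, so this group is
dense in $\CC$. Adding an integral class from $l^\perp$ to $m$, we make
$q(\sigma,m)$ arbitrarily small without changing the restriction of $m$ to the
fibers. The nearby period $\sigma-\frac{q(\sigma,m)}{q(l,m)}\,l$ is orthogonal
to $l$ and $m$, and we are in the first case.
\end{proof}

\section{Local structure of the base}

In Sections 2--5, unless stated otherwise, $Y$ is projective, $\QQ$-factorial
and terminal with $\varrho(Y)=2$, and $M$ is a line bundle whose restriction to
a generic fiber $Y_b$ has class $\theta$ of type $(1,2)$.

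\begin{lemma}\label{vertical}
The bundle $M$ is $f$-ample. The class of every divisor restricts to an integer
multiple of $\theta$. A divisor not dominating $B$ is numerically a multiple of
$l$, and the inverse image of an irreducible curve of $B$ is irreducible.
\end{lemma}

\begin{proof}
The space $\NS(Y)_\QQ$ is spanned by $l$ and $M$, and $\theta$ is primitive.
This gives all but the last assertion. A prime divisor over a curve of $B$ is
numerically trivial on the fibers. As these are connected, it contains every
fiber that it meets.
\end{proof}

The next proof uses the action of the local fundamental group of $B$ on the
central fiber, as in \cite{HuX}.

\begin{proposition}\label{base}
$B\simeq\PP^2$.
\end{proposition}

\begin{proof}
\'Etale locally at a given point, write $B=U/G$, where $U$ is smooth and the
finite group $G$ fixes a point $0$ and acts freely elsewhere. Let $f':Y'\to U$
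be the normalized base change and $M'$ the pullback of $M$. The map $Y'\to Y$
is \'etale in codimension 1, hence over $Y_\ns$. So $Y'$ is terminal and
symplectic with isolated singularities. It is Cohen--Macaulay and $f'$ is
equidimensional, so $f'$ is flat. Let $Z$ be the scheme-theoretic fiber over
$0$.

By Kawamata--Viehweg vanishing and base change, $h^0(Z,M')=2$ and
$H^i(Z,M')=0$ for $i>0$. The sheaves $R^if'_*\OOO_{Y'}$ are locally free by
Koll\'ar's theorems (see \cite[Section 2]{KOS}). Outside the finitely many
images of singular points of $Y'$, the symplectic form and the polarization
identify them with $\Omega^i_U$, by Matsushita's theorem \cite{Mats},
\cite{Schn}. These isomorphisms are $G$-equivariant and extend to $U$. By base
change, $H^i(Z,\OOO_Z)\simeq\bigwedge^iT_0^*U$ as $G$-modules.

Let $g\in G$, $g\neq1$. Its fixed locus in $Y'_\ns$ is a symplectic
submanifold. It is also isotropic, because it lies in $Z$. Hence $g$ has
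finitely many fixed points on $Y'$. It acts trivially on the fibers of $M'$ at
these points, since $M'$ comes from the quotient. By the
Lefschetz--Riemann--Roch theorem for projective schemes \cite{BFQ}, the
Lefschetz number of an equivariant line bundle on $Z$ depends only on its
restriction to the fixed locus. So $M'$ and $\OOO_Z$ have the same Lefschetz
number:
\[
\Tr\bigl(g\mid H^0(Z,M')\bigr)=\det(1-g\mid T_0^*U)\qquad(g\neq1).
\]
The difference of the two sides is a virtual character of $G$ which equals 2 at
the identity and 0 elsewhere. Therefore $|G|$ divides 2. If $|G|=2$, the
nontrivial element acts by $-1$ on $T_0U$, and so it has trace 4 on a
2-dimensional space. This is absurd, and $B$ is smooth.

Since $Y$ is primitive, $h^{1,0}(B)=h^{2,0}(B)=0$. As $\varrho(B)=1$, Noether's
formula gives $K_B^2=9$. A variety of Kodaira dimension 0 has no fibration over
a surface of general type \cite{Ka}. Hence $-K_B$ is ample and $B\simeq\PP^2$.
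\end{proof}

\section{The theta divisor and its ruling}

Put $L=f^*\OOO(1)$ and $V=f_*M$. The higher direct images of $M$ vanish and $f$
is flat. So $V$ is a vector bundle of rank 2 on $\PP^2$, and
$\chi(V(j))=\chi(M+jL)$. Let $c_1\in\ZZ$ be the degree of $V$. We scale $q$ so
that $q(L,M)=1$. As $L^2M^2=4$, Fujiki's relation becomes $x^4=6q(x)^2$.

\begin{lemma}\label{RR}
After adding a multiple of $L$ to $M$, we have $q(M)=0$, $c_1\geq-3$, and
\begin{equation}\label{chi}
\chi(V(j))=j^2+(c_1+3)j+3,\qquad
\chi(N)=\tfrac14q(N)^2+\tfrac{c_1+3}2\,q(N)+3
\end{equation}
for all $j\in\ZZ$ and all line bundles $N$ on $Y$.
\end{lemma}

\begin{proof}
By Serre duality, $\chi(\OOO_Y)=3$. The singularities are isolated and
rational, so Riemann--Roch on a resolution and (A) give
\[
\chi(N)=\tfrac1{24}N^4+\tfrac1{24}c_2(Y)N^2+3=\tfrac14q(N)^2+\lambda q(N)+3
\]
for some $\lambda\in\QQ$. Miyaoka's inequality $c_2(Y)N^2\geq0$ for ample $N$
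\cite{Mi} shows that $\lambda\geq0$.

On $\PP^2$ we have $\chi(V(j))=j^2+(c_1+3)j+\chi(V)$. Since $q(M+jL)=q(M)+2j$,
the rational number $-q(M)/2$ is a root of the monic integral polynomial
$\chi(V(j))-3$. It is therefore an integer, and we can arrange that $q(M)=0$.
Comparing the two expressions then gives $\chi(V)=3$ and $2\lambda=c_1+3$.
\end{proof}

We keep this normalization of $M$. For divisor classes $x,y$, Fujiki's relation
gives
\begin{equation}\label{positivity}
\int_Yx\,y\,\sigma\bar\sigma=2q(\sigma,\bar\sigma)\,q(x,y),
\qquad q(\sigma,\bar\sigma)>0.
\end{equation}
The integral of $\sigma\bar\sigma$ over any surface in $Y$ is nonnegative. In
particular, $q(D,D')\geq0$ for distinct prime divisors $D,D'$.

\begin{lemma}\label{c1}
$c_1\leq0$.
\end{lemma}

\begin{proof}
Let $D_0$ be the divisorial part of the zero scheme of the evaluation map
$f^*V\to M$. It restricts to $k\theta$ on $Y_b$ with $k\in\ZZ_{\geq0}$. A line
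bundle of class $(1-k)\theta$ then has two independent sections, so $k=0$. Thus
$D_0\equiv\delta L$ with $\delta\geq0$.

The evaluation map gives a section of the rank-2 bundle
$f^*V^\dual\otimes M(-D_0)$ on $Y_\ns$ which vanishes in codimension at least
2. The closure $W$ of its zero cycle is effective. Since $Y\setminus Y_\ns$ is
finite, the class of $W$ is
\[
(M-\delta L)^2-c_1(M-\delta L)L+c_2(V)L^2.
\]
By (\ref{positivity}),
$0\leq\int_W\sigma\bar\sigma=2q(\sigma,\bar\sigma)(-2\delta-c_1)$.
\end{proof}

\begin{proposition}\label{theta}
The linear system $|M-L|$ contains a prime divisor $E$. It is birationally
ruled over a surface, and $f$ maps a generic curve of the ruling birationally
onto a line.
\end{proposition}

\begin{proof}
We know that $-3\leq c_1\leq0$, and $h^2(V(j))=h^0(V(-c_1-3-j))$ by Serre
duality. Suppose that $H^0(V(-1))=0$. If $c_1\geq-1$, then also $h^2(V(-1))=0$.
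This contradicts $\chi(V(-1))=1-c_1>0$. If $c_1\leq-2$, then a nonzero section
of $V$ has finite zero scheme $\zeta$ and gives an exact sequence
$0\to\OOO\to V\to\mathcal I_\zeta(c_1)\to0$. So $h^0(V)\leq1$, and
\[
3=\chi(V)\leq h^0(V)+h^0(V(-c_1-3))\leq2,
\]
again a contradiction. Hence there is a divisor $D\in|M-L|$.

As $q(D)=-2$, some prime component $E$ of $D$ has $q(E)<0$. Write
$E\equiv\alpha M-\beta L$, so that $q(E)=-2\alpha\beta$. Both $E$ and $D-E$ are
effective and $\alpha$ is an integer. Therefore $\alpha=1$ and $\beta\geq1$.

Let $R$ be the curve given by (C). It avoids the finitely many singular points
of the birational model on which it lies, so $L\cdot R=1/\beta$ is an integer.
Thus $\beta=1$, $D=E$ and $L\cdot R=1$. Each component of $R$ passes through a
generic point of $E$. It is not contracted by $f$, because $E$ dominates $B$
and the generic fiber of $f$ contains no rational curve. Hence $R$ is
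irreducible and is mapped birationally onto a line.
\end{proof}

Let $S$ be a smooth projective model of the base of the ruling, chosen so that
\[
\pi:S\longrightarrow\PP^{2\dual},\qquad s\mapsto f(R_s),
\]
is a morphism. Then $E$ is birational over $B$ to the $\PP^1$-bundle
$\{(s,b)\in S\times B\mid b\in\pi(s)\}$ over $S$. The restriction of $\sigma$
to $E$ is nonzero and is holomorphic on smooth models of $E$. So it is the
pullback of a nonzero holomorphic 2-form on $S$. In particular, $K_S$ is
effective and the curves $R_s$ are tangent to the kernel of $\sigma|_E$.

For generic $b\in B$, the {\em theta curve} $\Theta_b=E\cap Y_b$ is reduced of
class $\theta$, hence of arithmetic genus 3. Its normalization is
$C_b=\pi^{-1}(\ell_b)$, where $\ell_b\subset\PP^{2\dual}$ is the pencil of
lines through $b$. We put $H=\pi^*\OOO(1)$.

\begin{lemma}\label{gauss}
The map $\pi:C_b\to\ell_b$ is the Gauss map of $\Theta_b\subset Y_b$.
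\end{lemma}

\begin{proof}
The form $\sigma$ identifies the translation invariant vector fields on $Y_b$
with $T_b^*B$. Let $p\in R_s$ be a generic point of a component of $\Theta_b$.
Then $T_pE$ is the $\sigma$-orthogonal of $T_pR_s$. Hence
$T_p\Theta_b=T_pY_b\cap T_pE$ corresponds to the annihilator of $df(T_pR_s)$ in
$T_b^*B$, that is, to the line $\pi(s)$ through $b$.
\end{proof}

\begin{corollary}\label{K3}
Suppose that $\Theta_b$ is irreducible. Then $C_b$ has genus $g=2$ or $3$, we
have $H^2=2g-2$, and $S$ can be chosen to be a K3 surface.
\end{corollary}

\begin{proof}
An irreducible ample curve on an abelian surface has geometric genus at least
2. If $g=3$, then $\Theta_b$ is smooth and its Gauss map has degree 4. If
$g=2$, the Gauss map is the canonical map of $C_b$. In both cases $H^2=2g-2$,
so $K_S\cdot H=0$ by adjunction.

Every $(-1)$-curve lies in an effective canonical divisor and so is contracted
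by $\pi$. We may thus take $S$ minimal. Then $K_S=0$ by the Hodge index
theorem. On an abelian surface we would have $h^0(H)=g-1\leq2$, whereas $\pi$
is dominant. Hence $S$ is a K3 surface.
\end{proof}

\section{Fibrations with singular theta curves}

\begin{proposition}\label{nodal}
If the generic theta curve is irreducible, then it is smooth.
\end{proposition}

\begin{proof}
Suppose that $C_b$ has genus 2. The map $C_b\to Y_b$ extends canonically to an
isogeny of torsors $\Pic^1(C_b)\to Y_b$. If $d$ is its degree, the inverse
image of $\Theta_b$ is a sum of $d$ translates of $C_b$. So $4d=2d^2$ and
$d=2$.

Let $Z\to|H|=B$ be the moduli space of sheaves on $S$ with Mukai vector
$(0,H,2)$, stable for a generic polarization. It is a manifold of $K3^{[2]}$
type \cite{Y}, with generic fiber $\Pic^3(C_b)\simeq\Pic^1(C_b)$. We obtain a
rational double cover $Z\dashrightarrow Y$ over $B$. Let $\nu:Z'\to Y$ be the
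normalization of $Y$ in $\CC(Z)$.

We claim that $\nu$ is \'etale in codimension 1. It is \'etale over the generic
fiber, so by Lemma \ref{vertical} a branch divisor is of the form
$f^{-1}(\Delta)$ for an irreducible curve $\Delta$. Take a prime divisor of $Z$
dominating $\Delta$. It induces a divisorial valuation of $\CC(Y)$, with
ramification index $r$ and discrepancy $a\geq0$ over $Y$. The pullback of
$\sigma^2$ is a nonzero holomorphic 4-form on $Z$, so it has no zeros. Thus
$r(a+1)=1$, which means that $r=1$ and $a=0$. As $Y$ is terminal, the valuation
is that of a divisor on $Y$, necessarily $f^{-1}(\Delta)$. The double cover is
unramified there, which proves the claim.

Consequently $Z'$ is terminal with trivial canonical class, and $\nu$ is
\'etale over $Y_\ns$. By (A), a $\QQ$-factorialization $Z''$ of $Z'$ is of
$K3^{[2]}$ type. Let $N$ be ample on $Y$, let $N''$ be its pullback to $Z''$,
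and let $t>0$ be the Beauville--Bogomolov square of $N''$. The numbers $N^4$
and $c_2N^2$ can be computed on a complete intersection surface in $Y_\ns$, so
both are doubled by the pullback. The Riemann--Roch formula for $K3^{[2]}$ type
and (\ref{chi}) give
\[
\tfrac18t^2=\tfrac12q(N)^2,\qquad\tfrac54t=(c_1+3)q(N).
\]
Hence $c_1+3=\frac52$, which is impossible.
\end{proof}

\begin{proposition}\label{reducible}
If the generic theta curve is reducible, then $Y$ is birational to
$\QQQ=(S\times S)/G_1$ for a pair $(S,\iota)$ as in Lemma \ref{examples}.
\end{proposition}

\begin{proof}
Since $E$ is irreducible, monodromy permutes the components $F_1,\dots,F_k$ of
$\Theta_b$ transitively. So $\theta\cdot F_i=4/k$, and $k=2$ or $4$. The Hodge
index theorem gives $F_i^2=0$, so the $F_i$ are elliptic curves. Two of them
meet, and any third one meets one of these two. This excludes $k=4$, for then
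$\theta\cdot F_i=1$. Thus $\Theta_b=F_1+F_2$ with $F_1\cdot F_2=2$.

The Gauss map is constant on $F_1$ and on $F_2$, with different values. By
Lemma \ref{gauss}, $\pi(S)$ is a smooth conic $\Gamma$, and the generic fiber
$S_s$ of $S\to\Gamma$ is a curve of genus 1. We identify $B$ with
$\Gamma^{(2)}$. For generic $b=s+t$ we have embeddings $i_s:S_s\to Y_b$ and
$i_t:S_t\to Y_b$, depending algebraically on $(s,t)$. The Jacobians of $S_s$
and $S_t$ are subgroups of the translation group of $Y_b$, and they meet in a
group $\{0,\eta\}$ of order 2.

Fix $s$ and vary $t$. As a 2-torsion point of the Jacobian of $S_s$, the point
$\eta$ does not depend on $t$. So translation by $\eta$ is a birational
involution $\iota$ of $S$ over $\Gamma$. The pair of points
$O_s=i_s^{-1}(i_t(S_t))$ is an orbit of $\iota$. It defines a rational map from
$\Gamma\simeq\PP^1$ to the genus-1 curve $S_s/\iota$, and so it does not depend
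on $t$ either. The pairs $O_s$ therefore form a bisection of $S\to\Gamma$. For
fixed generic $t$, the bijections $i_t^{-1}i_s:O_s\to O_t$ split it into two
sections. We take one of them as the zero section $o$.

Now define
\[
\Phi:S\times S\dashrightarrow Y,\qquad
\Phi(x,y)=i_s(o_s)+x+y\quad(x\in S_s,\ y\in S_t).
\]
On $S_s\times S_t$ this is the quotient map by $(\iota,\iota)$, so
$\deg\Phi=4$. We have $i_t(o_t)=i_s(o_s)+\eps\eta$ with a constant
$\eps\in\{0,1\}$. Hence $\Phi(y,x)=\Phi(x,y)+\eps\eta$, and $\Phi$ is invariant
under $\gamma_\eps$. Thus $Y$ is birational to $(S\times S)/G_\eps$.

The translation $\iota$ acts trivially on $H^0(K_S)$. So every holomorphic
2-form $\omega$ on $S$ gives a $G_\eps$-invariant form
$\operatorname{pr}_1^*\omega+\operatorname{pr}_2^*\omega$. It follows that
$p_g(S)=1$. An elliptic surface over $\PP^1$ with a section and $p_g=1$ is
birational to a K3 surface, and we replace $S$ by the latter. If $\eps=0$, then
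$Y$ is birational to $\NNN$, and
$\varrho(Y)=\varrho(\NNN)=\varrho(S^{(2)}/\iota)+2>2$. Therefore $\eps=1$.
\end{proof}

\section{Smooth theta curves and the relative Prymian}\label{smooth}

By a reflection of a torsor under an abelian surface we mean an automorphism
which acts by $-1$ on translations. If $C$ is a smooth genus-3 curve with an
involution $\tau$ such that $C/\tau$ is elliptic, we put
\[
W(C)=\Pic^1(C)/\Pic^0(C/\tau),
\]
where $\Pic^0(C/\tau)$ acts by pullback. The following lemma is due to Barth
\cite[Section 1]{B}.

\begin{lemma}\label{barth}
Let $C$ be a smooth genus-$3$ curve in a torsor $A$ under an abelian surface.

(i) The pencil $|C|$ has four base points, and the reflection in any one of
them is the same involution of $A$. It preserves $C$, and the quotient of $C$
by it is elliptic.

(ii) If $\tau$ is any reflection of $A$ preserving $C$ with $C/\tau$ elliptic,
then the inclusion of $C$ induces an isomorphism $W(C)\simeq A$.
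\end{lemma}

\begin{proof}
For (i), see loc.\ cit. The map $\Pic^1(C)\to A$ has connected one-dimensional
fibers by the Lefschetz theorem. It is invariant under $\Pic^0(C/\tau)$,
because $\tau$ is a reflection. This gives (ii).
\end{proof}

Consider triples $u=(g_4,g_2,e)$, where $g_i$ is a ternary form of degree $i$
and $e\in\CC$, and the surfaces
\[
S_u=\{y^2=g_4(x),\ \ z^2=ey+g_2(x)\}\subset\PP(1,1,1,2,1)
\]
with the involution $\tau:z\mapsto-z$. Let $C_{u,\ell}\subset S_u$ be the curve
over a line $\ell$ of the $x$-plane. It has arithmetic genus 3. Let $U$ be the
irreducible open set of those $u$ for which the generic $C_{u,\ell}$ is smooth.
The surfaces $W(C_{u,\ell})$, taken for all smooth $C_{u,\ell}$, form a
quasi-projective variety $\WWW$. The map $\WWW\to U$ is smooth, with
irreducible 4-dimensional fibers $W_u$.

\begin{proposition}\label{model}
If the generic theta curve is smooth, then $Y$ is birational to $W_u$ for some
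$u\in U$.
\end{proposition}

\begin{proof}
The involutions of Lemma \ref{barth} (i) are canonical, so they define a
birational involution of $E$. It preserves the ruling, since the K3 surface $S$
is not uniruled. Hence it descends to an involution $\tau$ of $S$, which
induces the given involution on each $C_b$. By Lemma \ref{gauss},
$\pi\tau=\pi$.

Let $\bar S\to\PP^{2\dual}$ be the Stein factorization of $\pi$. Then
$X=\bar S/\tau$ is a normal double plane, and the inverse image of a generic
line in it is elliptic. So $X$ is given by an equation $y^2=g_4(x)$. We have
$H^0(S,kH)^\tau=H^0(X,\OOO(k))$. For $k=1$ this space has dimension 3, while
$h^0(S,H)=4$. Thus there is a nonzero anti-invariant section $z$ of $H$. Its
square lies in $H^0(X,\OOO(2))$, that is, $z^2=ey+g_2(x)$.

We obtain a birational map $S\to S_u$ over the plane. The generic curve
$C_{u,\ell}$ has geometric and arithmetic genus 3, so it is smooth and $u\in U$.
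By Lemma \ref{barth} (ii), $Y_b=W(C_b)$ canonically.
\end{proof}

If $e\neq0$, we can make $e=1$ by rescaling $y$. For $u=(g_4,g_2,1)$ put
$\hat u=(g_2^2-g_4,g_2,1)$. This is an involution, and for generic $u$ both
$S_u$ and $S_{\hat u}$ are generic surfaces of the kind used in \cite{MT}. The
next lemma is the bigonal duality of Pantazis \cite{P}, applied to these
surfaces by Menet \cite{Me-1}. We need it for torsors, so we give the proof.

\begin{lemma}\label{bigonal}
If $C=C_{u,\ell}$ and $\hat C=C_{\hat u,\ell}$ are smooth, then
$W(\hat C)\simeq P^2(C)$ canonically. In particular, for generic $u$, the
variety $W_u$ is birational to the Prymian $\PPPP^2$ of $S_{\hat u}$.
\end{lemma}

\begin{proof}
The effective classes in $P^2(C)$ form a divisor $\Xi$ of type $(1,2)$. The
cover $C\to C/\tau$ is ramified, so the pullback of line bundles is injective.
Hence $\OOO(p_1+p_2)$ lies in $P^2(C)$ exactly when the image of $p_1+p_2$ in
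$C/\tau$ is a fiber over $\ell$. This means that $p_1=(x,y,z_1)$ and
$p_2=(x,-y,z_2)$. The functions $\hat y=z_1z_2$ and $\hat z=(z_1+z_2)/\sqrt2$
satisfy
\[
\hat y^2=g_2^2-g_4,\qquad\hat z^2=\hat y+g_2,
\]
and together with $x$ they determine $p_1+p_2$. So the support of $\Xi$ is
irreducible with normalization $\hat C$. The class of $\Xi$ is primitive and
has arithmetic genus 3, hence $\Xi\simeq\hat C$. The reflection
$N\mapsto\omega_C\otimes N^{-1}=\tau^*N$ of $P^2(C)$ acts on $\Xi$ by
$\hat z\mapsto-\hat z$. Now apply Lemma \ref{barth} (ii).
\end{proof}

The point $u$ of Proposition \ref{model} need not be generic. We deal with this
by the degeneration argument of Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV},
adapted to singular varieties. Call a projective $\QQ$-factorial terminal
primitive symplectic variety birational to $W$ a {\em symplectic model} of $W$.

\begin{lemma}\label{special}
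Let $T$ be a smooth curve with a point $0$, and let $(W_t)_{t\in T}$ be a
smooth quasi-projective family of irreducible fourfolds. Suppose that $W_t$ has
a symplectic model $Y_t$ for $t=0$ and for all but finitely many other $t$.
Then $Y_t$ is deformation equivalent to $Y_0$ for all $t$ close to $0$.
\end{lemma}

\begin{proof}
Compactify the family and make a semistable reduction at $0$. The central fiber
has a component birational to $Y_0$. The general fibers have good minimal
models. So a minimal model program over $T$ ends with a $\QQ$-factorial
terminal variety $\ZZZ\to T$ whose canonical class is $\QQ$-linearly trivial
over $T$ (\cite{Lai}, \cite[Theorem 2.12]{HaX}). This program is also one for
the pair formed with the central fiber, so $(\ZZZ,Z_0)$ is dlt. It contracts
only uniruled divisors. Hence $Z_0$ has a normal component $Z$ birational to
$Y_0$.

By adjunction, $K_Z+\Delta\sim_\QQ0$, where $\Delta$ is effective and its
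support contains the intersection of $Z$ with the other components of $Z_0$. On
a resolution $\tilde Z$ this reads $K_{\tilde Z}+\Delta^+\sim_\QQ\Delta^-$.
Here $\Delta^\pm$ are effective without common components, and $\Delta^-$ is
exceptional. An effective exceptional divisor is the only effective member of
its $\QQ$-linear equivalence class, and $K_{\tilde Z}$ is effective. Therefore
$\Delta^+=0$. Thus $Z_0=Z$, and $Z_0$ has canonical singularities with
$K_{Z_0}\sim_\QQ0$.

A $\QQ$-factorial terminalization $Y'\to Z_0$ is isomorphic to $Y_0$ in
codimension 1. So $Y'$ and $Z_0$ are projective symplectic varieties. By
\cite[Theorem 1 and Main Theorem]{Nam-2}, every small flat deformation of $Z_0$
is a birational contraction of a small deformation of $Y'$, and all
deformations of $Y'$ are locally trivial. Hence, for $t$ close to $0$, a small
deformation of $Y'$ is a symplectic model of $W_t$. We conclude by (A).
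\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction} we may assume that $Y$ is projective, that its
fibration is $(1,2)$-polarized, and that $\varrho(Y)=2$. Then $B\simeq\PP^2$ by
Proposition \ref{base}. If the generic theta curve is reducible, then $Y$ is
deformation equivalent to $\QQQ$ by Proposition \ref{reducible} and (A).

Otherwise $Y$ is a symplectic model of some $W_u$, by Propositions \ref{nodal}
and \ref{model}. By Lemma \ref{bigonal}, over a dense Zariski open subset
$U^0\subset U$ the fibers of $\WWW$ have the Prymians $\PPPP^2$ as symplectic
models. Lemma \ref{special}, applied along curves in $U^0$, shows that these
all lie in one deformation class. Applied along a curve through $u$ which meets
$U^0$, it shows that $Y$ lies in this class too.

Finally, by Lemma \ref{examples}, the alternative just proved applies to
$\NNN$. Since $b_2(\NNN)\neq b_2(\QQQ)$, the variety $\NNN$ is deformation
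equivalent to $\PPPP^2$. The invariants listed in (i) and (ii) are those of
$\NNN$ and $\QQQ$, and they are constant in locally trivial families. Both
cases occur by Lemmas \ref{prym} and \ref{examples}.
\end{proof}

\section{Further properties}

For Picard number 2, the classification holds up to birational equivalence.

\begin{proposition}\label{rank-two}
Let $Y$ be a $\QQ$-factorial terminal primitive symplectic fourfold with a
$(1,2)$-polarized Lagrangian fibration and $\varrho(Y)=2$. In case (i) of
Theorem \ref{main}, $Y$ is birational to the family of the surfaces $P^2(C)$
for a smooth K3 double cover of a Del Pezzo surface of degree $2$. In case
(ii), it is birational to a variety $\QQQ$ from Lemma \ref{examples}.
\end{proposition}

\begin{proof}
Case (ii) is Proposition \ref{reducible}. In case (i), let $S,\tau,X,u$ be as
in the proof of Proposition \ref{model}. The transcendental part of
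$H^2(Y,\QQ)$ is an irreducible Hodge structure of rank 14. Restriction to $E$
embeds it into the transcendental part of $H^2(S,\QQ)$, so $\varrho(S)\leq8$.

The involution $\tau$ fixes a curve, so $S/\tau$ is smooth with
$h^{1,0}=h^{2,0}=0$. The image $h$ of $C_b$ in it satisfies $h^2=2$ and
$K\cdot h=-2$. The Hodge index theorem gives $K^2\leq2$, that is,
$\varrho(S/\tau)\geq8$. So equality holds, $h\equiv-K$, and $\tau$ acts
trivially on $\NS(S)$.

A curve contracted by $\pi$ would be a $\tau$-invariant $(-2)$-curve. Its image
in $S/\tau$ would be a smooth rational curve of square $-1$ or $-4$ orthogonal
to $K$, which is impossible. Thus $\pi$ is finite and $X=S/\tau$ is a smooth
Del Pezzo surface. The complete intersection $S_u$ has finitely many singular
points, so it is normal and $S=S_u$.

If $e=0$, then $S$ covers the smooth quadric $z^2=g_2$, whose two rulings are
exchanged by $\tau$. This contradicts the triviality of $\tau$ on $\NS(S)$. So
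we may take $e=1$. The branch curve of $S\to X$ is isomorphic to the plane
quartic $g_2^2-g_4=0$. Hence both $g_4$ and $g_2^2-g_4$ define smooth quartics,
and $S_{\hat u}$ is also a smooth K3 double cover of a Del Pezzo surface. Lemma
\ref{bigonal} finishes the proof.
\end{proof}

\begin{corollary}\label{nonbir}
Let $S$ be a generic K3 double cover of a Del Pezzo surface of degree $2$ with
$\varrho(S)=8$. Then its Prymians $\PPPP^0$ and $\PPPP^2$ are not birational.
\end{corollary}

\begin{proof}
By (\ref{maps}), the transcendental lattice of $\PPPP^2$ has rank 14, so
$\varrho(\PPPP^2)=2$. The closed positive cone has two isotropic rays, spanned
by $L$ and $M$. The second one contains no movable class, because $q(M,E)=-1$.
A birational map $\PPPP^0\dashrightarrow\PPPP^2$ would therefore respect the
fibrations, and the zero section of $\PPPP^0$ would give a rational section of
$\PPPP^2$.

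Such a section is a rational point of the Picard scheme of the generic curve
$C_\eta$ of the net. The obstruction to representing it by a line bundle is a
Brauer class of $\CC(\PP^2)$ which vanishes on $C_\eta$. All but finitely many
curves of the net are integral \cite[Lemma 1.1]{MT}. So this class is
unramified on $\PP^2$, hence zero. For the same reason, and because the
universal curve is a $\PP^1$-bundle over $S$, we have $\Pic(C_\eta)=\Pic(S)$.
We obtain $\xi\in\Pic(S)$ with $\xi+\tau^*\xi=H$. But $\tau^*\xi=\xi$, so
$\xi^2=1$, which is impossible on a K3 surface.
\end{proof}

\begin{remark}\label{sharp}
{\em The polarization must come from an integral class.} For any Lagrangian
fibration, the image of $H^2(Y,\QQ)$ in $H^2(Y_b,\QQ)$ is spanned by a
primitive polarization. One may ask whether Theorem \ref{main} holds whenever
this polarization has type $(1,2)$. It does not, as one of the quotients of
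Fujiki's type shows.

Let $S$ be an elliptic K3 surface with a group of torsion sections
$G=\ZZ/4\ZZ\times\ZZ/2\ZZ$. Let $Y$ be a $\QQ$-factorial terminalization of the
quotient of $S\times S$ by the group generated by the involutions
$(x,y)\mapsto(y+g,x-g)$, $g\in G$. It can be chosen to be a $V$-manifold
\cite{F}, \cite{Me-3}. These involutions are the only nontrivial elements that
fix a surface, and they form $|G/2G|=4$ conjugacy classes. Hence $Y_\ns$ is
simply connected and $b_2(Y)=\operatorname{rk}H^2(S)^G+4=10$.

The generic fiber of $Y\to(\PP^1)^{(2)}=\PP^2$ is $(S_s\times S_t)/G$. In
suitable symplectic bases $a_i,b_i$ of the two factors, its lattice has the
basis
\[
\tfrac14(a_1-a_2),\quad a_1,\quad\tfrac12(b_1-b_2),\quad b_1.
\]
Four times the product polarization pairs the first two vectors with the last
two by the matrix $\left(\begin{smallmatrix}1&1\\2&4\end{smallmatrix}\right)$.
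So it is a polarization of type $(1,2)$, and its double is induced by a line
bundle pulled back from $(S/G)^{(2)}$. We do not classify the fibrations of
this more general kind.
\end{remark}

\end{document}
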